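\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
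\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\SEnd}{\mathcal{E}nd}
\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\ct}{\mathbin{\lrcorner}}

\begin{document}

\title{\Large\textbf{Deformations of Brill--Noether varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the deformations of a curve $C$ with those of its scheme $G=G^r_d(C)$ of special linear series, when $G$ has the expected dimension $\rho\geqslant 2$. For a non-hyperelliptic Brill--Noether general curve we prove that the two local moduli functors are isomorphic, with exactly one exception: the surface $G^1_5(C)$ of a general curve of genus $6$ has $16$ moduli. This extends the theorem of Kempf and Fantechi on symmetric products from $r=0$ to all $r$.
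\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $r\geqslant 0$ and $d$ be integers with $g-d+r\geqslant 1$. The linear series of degree $d$ and dimension $r$ on $C$ form a projective scheme $G=G^r_d(C)$, which maps onto the Brill--Noether locus $W=W^r_d(C)$ in $J=\Pic^d(C)$. The expected dimension of both is
\[
\rho=g-(r+1)(g-d+r).
\]
When $G$ has dimension $\rho$, it varies flatly with $C$, and we obtain a morphism of local moduli functors
\[
\eta:\cD_C\rightarrow\cD_G.
\]

For $r=0$ the scheme $G$ is the symmetric product $C^{(d)}$. Kempf \cite{Kem} and Fantechi \cite{Fan} proved that $\eta$ is then an isomorphism for $g\geqslant 3$. Lombardi and Tirabassi \cite{LoT} proved the corresponding statement for the singular varieties $W^0_d(C)$, with $C$ non-hyperelliptic and $d<g-1$. These results start from the presentation of $C^{(d)}$ as a quotient of $C^d$, which has no counterpart for $r\geqslant 1$. Apart from the cases residual to $r=0$, the deformations of $G$ and $W$ have to our knowledge remained undetermined, even for a general curve. We prove the following.

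\begin{theorem*}
Let $C$ be non-hyperelliptic, and suppose that $G=G^r_d(C)$ has dimension $\rho\geqslant 2$. In the case $\rho=2$, $d=g-1$, $r\geqslant 2$, suppose also that $W^r_{d-1}(C)$ is empty. Then $\eta$ is an isomorphism if and only if
\[
(g,r,d)\neq(6,1,5).
\]
For a general curve of genus $6$, the surface $G^1_5(C)$ has a smooth deformation space of dimension $16$.
\end{theorem*}

The scheme $G$ is allowed to be singular or non-reduced. The additional hypothesis in the case $\rho=2$ holds for every Brill--Noether general curve. The bound $\rho\geqslant 2$ cannot be lowered: for a general curve of genus $5$, the scheme $G^1_4(C)$ is a smooth curve of genus $11$. For a Petri general curve we deduce the same theorem for $W$, provided that $W$ is not a divisor. We also deduce that $J$ cannot leave the Jacobian locus if $W$ is to deform with it, again with the one exception. The additional deformations in genus $6$ lie on Prym varieties of curves of genus $7$ with a $g^2_6$.

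We realise $G$ as the zero scheme of a section of a vector bundle on a Grassmann bundle over $J$, built from a two-term complex $P$ representing the cohomology of the Poincar\'e bundle. The Borel--Weil--Bott theorem splits the Koszul complex of this section into two parts. The first few terms reproduce the complex that governs deformations of the pair $(J,P)$, and the Fourier--Mukai transform shows that these come from $C$. The other terms involve high tensor powers of a Picard bundle, whose cohomology lies in degrees close to $g$. They contribute no first-order deformations, except possibly when $\rho=2$ and $d=g-1$. In that case we bound their contribution by the sections of a sheaf on $C$, and find that it survives only for $g=6$.

The use of the Koszul complex and Bott's theorem to bound the deformations of a zero scheme in a Grassmannian is due, for Fano schemes, to Borcea \cite{Bor} and Wehler \cite{Weh}. Stark \cite{Sta} combined it with explicit decompositions into Schur powers to prove that a cubic of dimension at least $5$ and its Fano scheme of lines have the same first-order deformations. In our situation the ambient space is not rigid, and the normal bundle does not account for the deformations of $G$. Tensor powers of Picard bundles were used by Lombardi and Niu \cite{LoN} to bound the theta-regularity of $W$, and the deformations of Picard sheaves on a fixed Jacobian were computed by Mukai \cite{Muk}. A topological Lefschetz theorem for Brill--Noether loci was proved by Debarre \cite{Deb}; Proposition~\ref{lefschetz} is a coherent analogue with twisted coefficients. The exceptional family is made of Beauville's special subvarieties \cite{Bea}, and is obtained from the trigonal construction of Recillas \cite{Rec}.

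\section{Auxiliary results}

\subsection{Linear series}\label{setup}

We refer to \cite[Chapters IV, VII]{ACGH} for the facts recalled here. Put
\[
k=r+1,\qquad l=g-d+r,\qquad\text{so that}\quad\rho=g-kl.
\]
Note that $k=l$ if and only if $d=g-1$. Let $\cL$ be a Poincar\'e bundle on $C\times J$ which is trivial on one fibre $\{x_0\}\times J$. Its restrictions $\cL_x$ to the fibres $\{x\}\times J$ then belong to $\hat J=\Pic^0(J)$, and $x\mapsto\cL_x$ is an Abel--Jacobi embedding $\iota:C\rightarrow\hat J$. We fix an origin $L_0$ of $J$ and write $\cP$ for the Poincar\'e bundle of $\hat J\times J$. Thus $\cL=(\iota\times 1)^*\cP\otimes\pr_C^*L_0$.

Choose an integer $n\geqslant 2g+2k$ and a reduced divisor $D$ on $C$ of degree $m=n+l$. The sheaves
\[
E=\pr_{J*}\cL(D),\qquad F=\pr_{J*}(\cL(D)|_{D\times J})\simeq\bigoplus_{x\in D}\cL_x
\]
are locally free of ranks $n+k$ and $m$. Restriction defines a complex
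\[
P=[E\xrightarrow{\ \varphi\ }F]\simeq R\pr_{J*}\cL
\]
in degrees $0$ and $1$. If $\theta$ is the class of the theta divisor, then
\begin{equation}\label{eq:chern}
\ch(P)=(k-l)-\theta
\end{equation}
in cohomology \cite[Chapter VIII, \S2]{ACGH}.

Let $\pi:\bG\rightarrow J$ be the Grassmann bundle of $k$-dimensional subspaces of $E$, with universal sequence $0\rightarrow S\rightarrow E\rightarrow Q\rightarrow 0$. We omit pullbacks from the notation. The scheme $G$ is the zero scheme of the section $\sigma=\varphi|_S$ of
\[
\cN=S^\vee\otimes F,
\]
and we write $u:G\rightarrow J$ for the projection. It is an isomorphism onto $W$ away from $W^{r+1}_d(C)$. \emph{From now on we assume that $C$ is non-hyperelliptic and that $\dim G=\rho\geqslant 2$.} In particular $g\geqslant 3$. Since $\dim\bG-\operatorname{rk}\cN=\rho$, the section $\sigma$ is regular.

\subsection{The Borel--Weil--Bott theorem}

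We write $\Sigma^\lambda$ for the Schur functor of a non-increasing sequence $\lambda$, and use Bott's theorem in the following relative form \cite[\S4.1]{Wey}.

\begin{theorem}[Borel--Weil--Bott]\label{bott}
Let $\beta\in\bZ^n$ and $\mu\in\bZ^k$ be non-increasing, and put $\varrho=(n+k-1,\ldots,1,0)$. If $(\beta,\mu)+\varrho$ has a repeated entry, then $R\pi_*(\Sigma^\beta Q\otimes\Sigma^\mu S)=0$. Otherwise
\[
R\pi_*(\Sigma^\beta Q\otimes\Sigma^\mu S)\simeq\Sigma^\nu E[-w],
\]
where $\nu+\varrho$ is the decreasing rearrangement of $(\beta,\mu)+\varrho$, and $w$ is the number of pairs of entries that it interchanges.
\end{theorem}

\subsection{Picard bundles}

For a morphism $f:Y\rightarrow\hat J$ from a smooth variety, base change and \cite[\S2]{Muk} give
\begin{equation}\label{eq:poincare}
R\pr_{Y*}(f\times 1)^*\cP\simeq Lf^*\cO_0[-g],
\end{equation}
where $\cO_0$ is the structure sheaf of the origin.

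\begin{lemma}\label{picard}
Let $N\geqslant 2g-1$, $c\geqslant 0$ and $\alpha\in\hat J$. Then
\[
H^q(J,E^{\otimes N}\otimes(E^\vee)^{\otimes c}\otimes\alpha)=0\qquad\text{for }q<g-c.
\]
\end{lemma}

\begin{proof}
By relative duality, $E^\vee\simeq R\pr_{J*}(\omega_C\otimes\cL^{-1}(-D))[1]$. By the K\"unneth formula the group in question is therefore
\[
H^{q+c}(C^{N+c}\times J,(f\times 1)^*\cP\otimes M),
\]
where $M$ is a line bundle on $C^{N+c}$ and $f(x,y)=\alpha+\sum_{i=1}^N\iota(x_i)-\sum_{j=1}^c\iota(y_j)$. The map $C^N\rightarrow C^{(N)}$ is flat, and $C^{(N)}\rightarrow\Pic^N(C)$ is a projective bundle. Hence $f$ is flat and $Lf^*\cO_0$ is a sheaf. By (\ref{eq:poincare}), the group vanishes for $q+c<g$.
\end{proof}

\subsection{Deformation theory}

For a projective scheme $Y$ we denote by $\Theta_Y$ its tangent sheaf and by $\cD_Y$ its functor of deformations over local Artin $\bC$-algebras. We need the following standard facts; see \cite[Remark 2.3.8, Corollary 2.6.4]{Ser} and \cite[Chapter III]{Ill}.

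\begin{lemma}\label{functors}
(i) If $H^0(\Theta_Y)=0$, then $\cD_Y$ is pro-representable.

(ii) A morphism of pro-representable functors with smooth source and bijective differential is an isomorphism.

(iii) The tangent complex of $G$ is the complex
\[
\bT=[\Theta_{\bG}|_G\xrightarrow{\ d\sigma\ }\cN|_G]
\]
in degrees $0$ and $1$. We have $H^0(\Theta_G)=H^0(\bT)$, and the tangent space of $\cD_G$ is $H^1(\bT)$. If $u$ extends to a morphism between first-order deformations of $G$ and $J$, then their classes have the same image in $H^1(u^*\Theta_J)$.
\end{lemma}

\section{Tautological bundles on $G$}

\subsection{The terms of the Koszul complex}

Let $\cK$ be the Koszul resolution of $\cO_G$ on $\bG$. By the Cauchy formula, its term in degree $-j$ is
\[
\Lambda^j\cN^\vee=\bigoplus_{|\lambda|=j}\Sigma^\lambda S\otimes\Sigma^{\lambda'}F^\vee,
\]
where $\lambda=(\lambda_1,\ldots,\lambda_k)$ is a partition with $\lambda_1\leqslant m$, and $\lambda'$ is its transpose. Each $\Sigma^{\lambda'}F^\vee$ is a direct sum of line bundles in $\hat J$.

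\begin{lemma}\label{terms}
Let $0\leqslant i\leqslant a\leqslant k$ and $\alpha\in\hat J$, and put $\cV=\Lambda^aS^\vee\otimes\Lambda^iQ\otimes\alpha$.

(i) For $j\leqslant k$, the bundle $\Lambda^j\cN^\vee\otimes\cV$ has no higher direct images under $\pi$.

(ii) For $j>k$, we have $H^q(\bG,\Lambda^j\cN^\vee\otimes\cV)=0$ if $q-j<\rho-a$.

(iii) If $k\leqslant l$, then the vanishing in (ii) holds for $q-j<\rho$, except possibly when $k=l$, $a=i=1$ and $j=km$.
\end{lemma}

\begin{proof}
By the Pieri rule, $\Lambda^j\cN^\vee\otimes\cV$ is a direct sum of bundles $\Lambda^iQ\otimes\Sigma^\mu S\otimes\alpha'$ with $\alpha'\in\hat J$ and
\[
\mu_t=\lambda_t-\epsilon_t,\qquad\epsilon_t\in\{0,1\},\qquad\textstyle\sum_t\epsilon_t=a.
\]
Fix a summand whose derived direct image is not zero. In Theorem~\ref{bott} we have $\beta=(1^i,0^{n-i})$. The first $n$ entries of $(\beta,\mu)+\varrho$ form the set $\{k,\ldots,n+k\}\smallsetminus\{n+k-i\}$, and the others are $y_t=\mu_t+k-t$. Each $y_t$ is thus smaller than $k$, equal to $n+k-i$, or larger than $n+k$. Let $s$ be the number of $t$ with $y_t\geqslant k$. Then $\mu_t\leqslant s$ for $t>s$.

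If $s=0$, then $w=0$. Moreover $\mu_1\leqslant 0$, so $\lambda=(1^j)$ with $j\leqslant a$. If $s\geqslant 1$, then $j\geqslant\mu_1\geqslant n+1-k>k$. This proves (i), and we may assume $s\geqslant 1$.

Let $c$ be the number of $t$ with $\mu_t=-1$. The first $n+s$ entries of $\nu$ are positive and the others are $\mu_{s+1},\ldots,\mu_k$. Hence $\Sigma^\nu E$ is a direct summand of $E^{\otimes N}\otimes(E^\vee)^{\otimes c}$, where $N=j-a+i+c\geqslant n+1-2k>2g$. By Lemma~\ref{picard}, our summand has no cohomology in degree $q$ if
\[
q-j<g-h,\qquad\text{where}\quad h=j+c-w.
\]
It remains to bound $h$. Put $b=\sum_{t>s}\epsilon_t\leqslant k-s$. For $t>s$ we have $\lambda_t\leqslant s+\epsilon_t$, and the inequality is strict if $\mu_t=-1$. Therefore
\begin{equation}\label{eq:tail}
c+\sum_{t>s}\lambda_t\leqslant(k-s)s+b.
\end{equation}

Suppose first that $y_s>n+k$. Then $w=ns$, and $n+s+1\leqslant\mu_s\leqslant n+l$ gives $s<l$. Using (\ref{eq:tail}) and $\lambda_t\leqslant n+l$, we get
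\[
h\leqslant sl+(k-s)s+b=kl-(k-s)(l-s)+b\leqslant kl.
\]

Suppose now that $y_s=n+k-i$. Then $w=ns-i$ and $\lambda_s=n+s-i+\epsilon_s$. For $t<s$ we have $n+s\leqslant\mu_t\leqslant n+l$, so $s\leqslant l$. In the same way we get
\[
h\leqslant(s-1)l+s+\epsilon_s+(k-s)s+b=kl-(k-s+1)(l-s)+\epsilon_s+b.
\]
Thus $h\leqslant kl$ if $s<l$, and $h\leqslant kl+a$ in any case. This proves (ii).

For (iii), only the case $s=k=l$ is left. Here $\lambda_t=\mu_t=m$ for $t<k$, so $a=\epsilon_k\leqslant 1$ and $\lambda_k=m-i+a$. Since $\lambda_k\leqslant m$ and $i\leqslant a$, we have $i=a$ and $j=km$. If $a=0$, then $h\leqslant kl$.
\end{proof}

\subsection{A Lefschetz theorem}

Let $\cK'\subset\cK$ be the subcomplex formed by the terms with $j\leqslant k$. For a vector bundle $\cV$ on $\bG$ we put
\[
U^q(\cV)=H^q(\bG,(\cK/\cK')\otimes\cV).
\]
A short exact sequence of vector bundles induces a long exact sequence of the groups $U^q$. We place $P^\vee=[F^\vee\rightarrow E^\vee]$ in degrees $-1$ and $0$.

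\begin{proposition}\label{lefschetz}
(i) For $\cV$ as in Lemma~\ref{terms}, we have $U^q(\cV)=0$ if $q<\rho-a$. We have $U^q(\cV)=0$ for all $q<\rho$ if $k<l$, or if $k=l$ and $(a,i)\neq(1,1)$.

(ii) Let $\alpha\in\hat J$ and $0\leqslant a\leqslant k$. The cones of the restriction maps
\begin{align*}
\Lambda^aP^\vee\otimes\alpha&\longrightarrow Ru_*(\Lambda^aS^\vee\otimes\alpha|_G),\\
[F^\vee\otimes E\rightarrow\SEnd(E)/\cO_J]&\longrightarrow Ru_*(S^\vee\otimes Q|_G)
\end{align*}
have hypercohomology $U^*(\Lambda^aS^\vee\otimes\alpha)$ and $U^*(S^\vee\otimes Q)$, respectively. The second complex is placed in degrees $-1$ and $0$.
\end{proposition}

\begin{proof}
Part (i) follows from Lemma~\ref{terms} by the hypercohomology spectral sequence.

For (ii), Lemma~\ref{terms}~(i) reduces us to identifying the complexes on the left with $\pi_*(\cK'\otimes\cV)$. The restriction $E^\vee\rightarrow S^\vee$ and the map $F^\vee\rightarrow\cN^\vee\otimes S^\vee$ given by $\mathrm{id}_S$ define a morphism of complexes $P^\vee\rightarrow\cK\otimes S^\vee$ on $\bG$. Using the product of $\cK$, and the map $E\rightarrow Q$, we deduce morphisms
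\[
\Lambda^aP^\vee\rightarrow\pi_*(\cK'\otimes\Lambda^aS^\vee),\qquad
[F^\vee\otimes E\rightarrow\SEnd(E)/\cO_J]\rightarrow\pi_*(\cK'\otimes S^\vee\otimes Q).
\]
By the case $s=0$ of the preceding proof, the terms on the right are $\Lambda^{a-j}E^\vee\otimes\Sym^jF^\vee$ in the first case, and $\SEnd(E)/\cO_J$ and $F^\vee\otimes E$ in the second. These are also the terms on the left. On each fibre our maps are non-zero equivariant maps between irreducible representations of $\mathrm{GL}(E)\times\mathrm{GL}(F)$, so they are isomorphisms.
\end{proof}

\begin{corollary}\label{structure}
The map $H^q(\cO_J)\rightarrow H^q(\cO_G)$ is bijective for $q<\rho$.
\end{corollary}

\section{Deformations of $(J,P)$}

\subsection{The Atiyah complex}

Let $\cA$ be the sheaf on $J$ of pairs $(\nabla_E,\nabla_F)$ of first-order differential operators on $E$ and $F$ whose symbols are given by one and the same vector field. It is an extension of $\Theta_J$ by $\SEnd(E)\oplus\SEnd(F)$, and contains $\cO_J$ as the scalars. Consider the complex
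\[
\cC=[\SHom(F,E)\rightarrow\cA/\cO_J\rightarrow\SHom(E,F)]
\]
in degrees $-1,0,1$, with differentials $\psi\mapsto(\psi\varphi,\varphi\psi)$ and $(\nabla_E,\nabla_F)\mapsto\nabla_F\varphi-\varphi\nabla_E$. There is an exact sequence
\begin{equation}\label{eq:atiyah}
0\rightarrow\SEnd(P)/\cO_J\rightarrow\cC\rightarrow\Theta_J\rightarrow 0.
\end{equation}
Before dividing by the scalars, this is the extension which defines the Atiyah class $\At(P)\in\Ext^1(P,P\otimes\Omega^1_J)$. Up to sign, its connecting maps are thus induced by $\xi\mapsto\xi\ct\At(P)$.

\begin{proposition}\label{pair}
We have $H^0(\cC)=0$ and $h^1(\cC)\leqslant 3g-3$.
\end{proposition}

\begin{proof}
The complex $P$ is the Fourier--Mukai transform of the sheaf $\iota_*L_0$ on $\hat J$. The transform is an equivalence \cite[Theorem 2.2]{Muk}, so $\Ext^q(P,P)$ is zero for $q<0$ and one-dimensional for $q=0$, and
\[
\dim\Ext^1(P,P)\leqslant h^1(\cO_C)+h^0(N_{C/\hat J}).
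\]
The map $H^1(\Theta_C)\rightarrow H^1(\Theta_{\hat J}|_C)$ is dual to the multiplication $H^0(\omega_C)^{\otimes 2}\rightarrow H^0(\omega_C^2)$, which is surjective by Noether's theorem. Hence $h^0(N_{C/\hat J})=g$ and $\dim\Ext^1(P,P)\leqslant 2g$.

Let $q\in\{0,1\}$, and suppose that $\xi\in H^q(\Theta_J)$ and $\gamma\in H^{q+1}(\cO_J)$ satisfy
\[
\xi\ct\At(P)+\gamma\cdot\mathrm{id}_P=0\qquad\text{in }\Ext^{q+1}(P,P).
\]
We use the identities $\tr\bigl((\xi\ct\At(P))\circ\At(P)^j\bigr)=\pm j!\,\xi\ct\ch_{j+1}(P)$, which follow from the cyclicity of the trace; see \cite[\S4]{BuF}. Taking $j=1$ and using (\ref{eq:chern}), we find $\gamma\cup\theta=0$. Since $q+1\leqslant g-1$, the hard Lefschetz theorem gives $\gamma=0$. Taking $j=0$, we now find $\xi\ct\theta=0$. If $q=0$, this forces $\xi=0$.

It follows that $H^{q+1}(\cO_J)$ injects into $\Ext^{q+1}(P,P)$ for $q=0,1$, and that
\[
H^0(\Theta_J)\oplus H^1(\cO_J)\rightarrow\Ext^1(P,P)
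\]
is injective, hence bijective. Therefore $H^0(\SEnd(P)/\cO_J)=0$, and the connecting map $H^0(\Theta_J)\rightarrow H^1(\SEnd(P)/\cO_J)$ is bijective. From (\ref{eq:atiyah}) we obtain $H^0(\cC)=0$ and
\[
H^1(\cC)=\{\xi\in H^1(\Theta_J):\xi\ct\At(P)=0\}.
\]

Let $\xi$ belong to this space, and let $J_\xi$ be the corresponding deformation over $\bC[\varepsilon]$. As $\xi\ct\theta=0$, it is projective, and it is an abelian scheme once we lift the origin \cite[Theorem 6.14]{GIT}. The class $\xi\ct\At(P)$ is the obstruction to extending $P$ to a perfect complex on $J_\xi$ \cite{HuT}, so an extension exists. The Fourier--Mukai transform is an equivalence for abelian schemes, and commutes with base change \cite[\S1]{Muk2}. The inverse transform of our extension is thus a complex on $\hat J_\xi$ whose derived restriction to $\hat J$ is the sheaf $\iota_*L_0$. Such a complex is a sheaf, flat over $\bC[\varepsilon]$. It is locally generated by one element, by Nakayama's lemma. Its annihilator therefore defines a flat deformation $C_\xi\subset\hat J_\xi$ of $C$.

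The restriction $J_\xi=\Pic^0(\hat J_\xi)\rightarrow\Pic^0(C_\xi)$ is an isomorphism on the closed fibre, hence an isomorphism. So $\xi$ lies in the image of $H^1(\Theta_C)$ under the differential of the period map, and $h^1(\cC)\leqslant 3g-3$.
\end{proof}

\subsection{Comparison with the tangent complex of $G$}

\begin{proposition}\label{bound}
We have $H^0(\bT)=0$ and
\[
h^1(\bT)\leqslant 3g-3+\dim U^1(S^\vee\otimes Q).
\]
\end{proposition}

\begin{proof}
We construct a morphism $\cC\rightarrow u_*\bT$. In local trivialisations of $E$ and $F$, write a section of $\cA$ as $(v+A,v+B)$, where $v$ is a vector field and $A$, $B$ are matrices. Send it to the vector field $v-\bar A$ on $\bG$, where $\bar A\in\SHom(S,Q)=\Theta_{\bG/J}$ is induced by $A$. This does not depend on the trivialisations, and kills the scalars. In degree $1$ take the restriction $\SHom(E,F)\rightarrow\SHom(S,F)$. Along $G$ we have $\varphi|_S=0$, so that $\overline{\psi\varphi}=0$ and
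\[
(v(\varphi)+B\varphi-\varphi A)|_S=d\sigma(v-\bar A).
\]
Hence these maps commute with the differentials.

Filter $\cC$ by the subcomplexes $[\SEnd(F)\rightarrow\SHom(E,F)]\subset\SEnd(P)/\cO_J$, and $\bT$ by the subcomplexes $\cN|_G[-1]\subset[\Theta_{\bG/J}|_G\rightarrow\cN|_G]$. Our morphism respects the filtrations. Up to sign, it induces on the graded pieces the restriction maps
\begin{align*}
P^\vee\otimes F[-1]&\longrightarrow u_*(S^\vee\otimes F|_G)[-1],\\
[F^\vee\otimes E\rightarrow\SEnd(E)/\cO_J]&\longrightarrow u_*(S^\vee\otimes Q|_G),\\
\Theta_J&\longrightarrow u_*u^*\Theta_J.
\end{align*}
By Proposition~\ref{lefschetz}~(ii), the $q$-th hypercohomology of the cone of $\cC\rightarrow Ru_*\bT$ has dimension at most
\[
\dim U^{q-1}(S^\vee\otimes F)+\dim U^q(S^\vee\otimes Q)+g\dim U^q(\cO_{\bG}).
\]
Since $\rho\geqslant 2$, Proposition~\ref{lefschetz}~(i) shows that the outer terms vanish for $q\leqslant 1$, and that the middle term vanishes for $q\leqslant 0$. We conclude by Proposition~\ref{pair}.
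\end{proof}

\section{Brill--Noether surfaces in degree $g-1$}

In this section $k=l\geqslant 2$ and $\rho=2$, so that $g=k^2+2$ and $d=k^2+1$. If $k\geqslant 3$, we assume that $W^r_{d-1}(C)$ is empty. If $k=2$, we assume that $C$ is general; then $G^1_4(C)$ consists of five reduced points $A_1,\ldots,A_5$. Our first aim is the following.

\begin{proposition}\label{border}
The space $U^1(S^\vee\otimes Q)$ is zero if $k\geqslant 3$, and has dimension at most $1$ if $k=2$.
\end{proposition}

In both cases $W^r_{d-1}(C)$ is finite. It follows that $W^{r+1}_d(C)$ is empty, so we may regard $G$ as a subscheme of $J$. It also follows that $C$ has no pencil of degree $k$: the $(k-1)$-st multiple of such a pencil, plus $k$ arbitrary points, would belong to $W^r_{d-1}(C)$.

\subsection{Evaluation at a point}

For $x\in C\smallsetminus D$, the evaluation $\ev_x:E\rightarrow\cL_x$ restricts to a section $\tau_x$ of $S^\vee\otimes\cL_x$ on $\bG$. Put
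\[
\Gamma=\bigcap_{x\in C\smallsetminus D}\ker\bigl(\tau_x:U^2(\cO_{\bG})\rightarrow U^2(S^\vee\otimes\cL_x)\bigr).
\]

\begin{lemma}\label{reduction}
The space $U^1(S^\vee\otimes Q)$ embeds into $\Gamma$.
\end{lemma}

\begin{proof}
Let $\cB$ be the quotient of $S^\vee\otimes E$ by the bundle $\SEnd_0(S)$ of traceless endomorphisms. There is an exact sequence
\[
0\rightarrow\cO_{\bG}\rightarrow\cB\rightarrow S^\vee\otimes Q\rightarrow 0.
\]
For $k<j<km$, Lemma~\ref{terms}~(iii) gives $H^q(\Lambda^j\cN^\vee\otimes\cB)=0$ when $q-j<2$. The bundle $\Lambda^{km}\cN^\vee$ is $(\det S)^m$ up to a line bundle from $J$. Its tensor products with $S^\vee$ and with $\SEnd_0(S)$ have $\mu_k=m-1=n+k-1$, so they are acyclic by Theorem~\ref{bott}. Hence $\Lambda^{km}\cN^\vee\otimes\cB$ is acyclic too. We obtain $U^1(\cB)=0$, so that
\[
U^1(S^\vee\otimes Q)\simeq\ker\bigl(U^2(\cO_{\bG})\rightarrow U^2(\cB)\bigr).
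\]

The exterior product
\[
S^\vee\otimes E=\det S^\vee\otimes\Lambda^{k-1}S\otimes E\rightarrow\det S^\vee\otimes\Lambda^kE
\]
kills $\SEnd_0(S)$, and so factors through $\cB$. Compose it with the contraction by $\ev_x$. The resulting map out of $\cO_{\bG}\subset\cB$ is, up to a non-zero scalar, the composite
\[
\cO_{\bG}\xrightarrow{\ \tau_x\ }S^\vee\otimes\cL_x=\det S^\vee\otimes\Lambda^{k-1}S\otimes\cL_x\hookrightarrow\det S^\vee\otimes\Lambda^{k-1}E\otimes\cL_x.
\]
The cokernel of the inclusion is filtered by the bundles $\Lambda^{i+1}S^\vee\otimes\Lambda^iQ\otimes\cL_x$ with $1\leqslant i\leqslant k-1$. For these $U^1$ vanishes, by Proposition~\ref{lefschetz}~(i). The inclusion is therefore injective on $U^2$. A class in $U^2(\cO_{\bG})$ which dies in $U^2(\cB)$ is thus killed by $\tau_x$.
\end{proof}

\subsection{Varying the point}

We now work on $C\times J$. Let $F'$ be the vector bundle with fibre $H^0(C,L(D)/L(-x))$ at $(x,L)$. It sits in an exact sequence $0\rightarrow\cL\rightarrow F'\rightarrow F\rightarrow 0$, and $\varphi$ lifts to a map $\varphi':E\rightarrow F'$. The complex $P'=[E\rightarrow F']$ computes the cohomology of the line bundles $L(-x)$. On $C\times G$ the map $\varphi'$ sends $S$ into $\cL$, and so defines a section $\tau$ of $S^\vee\otimes\cL$. This is the evaluation of sections at $x$. Its zero scheme is the image of $C\times G^r_{d-1}(C)$ under the embedding $(x,A)\mapsto(x,A(x))$.

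Consider the complex
\[
V=[F'^\vee\otimes\cL\rightarrow(E^\vee\otimes\cL)\oplus\cO],\qquad f\mapsto(f\varphi',-f|_{\cL}),
\]
in degrees $-1$ and $0$. It contains $P^\vee\otimes\cL$ as a quasi-isomorphic subcomplex, and it contains $\cO$ with quotient $P'^\vee\otimes\cL$. The restriction map extends to a morphism $V\rightarrow S^\vee\otimes\cL|_{C\times G}$ which sends $1$ to $\tau$. Exterior multiplication by $1$ and by $\tau$ defines complexes
\begin{align*}
\sA&=\operatorname{Tot}[\cO\rightarrow V\rightarrow\Lambda^2V\rightarrow\cdots\rightarrow\Lambda^kV],\\
\sB&=[\cO\rightarrow S^\vee\otimes\cL\rightarrow\cdots\rightarrow\Lambda^k(S^\vee\otimes\cL)]|_{C\times G},
\end{align*}
with $\cO$ in degree $0$, and a morphism $\sA\rightarrow\sB$. The sequences
\[
0\rightarrow\Lambda^{a-1}(V/\cO)\rightarrow\Lambda^aV\rightarrow\Lambda^a(V/\cO)\rightarrow 0
\]
show that $\sA\simeq\Lambda^k(P'^\vee\otimes\cL)[-k]$. Put $Z=R\pr_{C*}\cone(\sA\rightarrow\sB)$. We have an exact sequence of sheaves on $C$
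\begin{equation}\label{eq:four}
R^2\pr_{C*}\sA\rightarrow R^2\pr_{C*}\sB\rightarrow\cH^2(Z)\rightarrow R^3\pr_{C*}\sA.
\end{equation}

\begin{lemma}\label{sections}
The space $\Gamma$ embeds into $H^0(C,\cH^2(Z))$.
\end{lemma}

\begin{proof}
The complex $Z$ is filtered, with graded pieces $Z_a[-a]$ for $0\leqslant a\leqslant k$, where
\[
Z_a=R\pr_{C*}\cone\bigl(\Lambda^aV\rightarrow\Lambda^a(S^\vee\otimes\cL)|_{C\times G}\bigr).
\]
By Proposition~\ref{lefschetz}, the derived fibre of $Z_a$ at $x$ has cohomology $U^*(\Lambda^aS^\vee\otimes\cL_x^a)$, which vanishes in degrees less than $2$. Hence $Z_a$ is locally a complex of vector bundles in degrees $\geqslant 2$. In particular $\cH^2(Z_1)$ is torsion-free, and
\[
\cH^2(Z)=\ker\bigl(U^2(\cO_{\bG})\otimes\cO_C\rightarrow\cH^2(Z_1)\bigr).
\]
For $x\notin D$ we have $F'|_{\{x\}\times J}=\cL_x\oplus F$. The projection onto $\cL_x$ is a homotopy between the sections $1$ and $\ev_x$ of $V|_{\{x\}\times J}$, and it maps to zero in $S^\vee\otimes\cL_x|_G$. At a general point $x$, the displayed map is therefore $\tau_x$. A constant section with value in $\Gamma$ thus maps to a torsion section of $\cH^2(Z_1)$, that is, to zero.
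\end{proof}

Since $h^0(\cO_C(kx))=1$ for all $x$, the spaces $H^0(\omega_C(-kx))$ form a subbundle $\cM\subset H^0(\omega_C)\otimes\cO_C$ of rank $g-k$.

\begin{lemma}\label{excess}
We have $R^q\pr_{C*}\sA\simeq\Lambda^{g-q}\cM$. In particular, $R^3\pr_{C*}\sA$ has no non-zero global sections.
\end{lemma}

\begin{proof}
Write $(x,y,L)$ for the points of $C\times C\times J$, and $\Delta$ for the divisor $x=y$. Put
\[
\cF=\omega_{C,y}(\Delta)\otimes\cL_y^{-1}\otimes\cL_x,
\]
where the subscripts indicate the factor from which a bundle is pulled back. By relative duality, $P'^\vee\otimes\cL$ is the derived direct image of $\cF[1]$ along $y$. The shift turns exterior powers into symmetric powers. Hence $\sA$ is the derived direct image on $C\times J$ of the symmetrisation $\cF^{(k)}$, a line bundle on $C\times C^{(k)}\times J$. We have $\cF^{(k)}\simeq(f\times 1)^*\cP\otimes M$, where $M$ is a line bundle on $C\times C^{(k)}$ and
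\[
f(x,y_1+\cdots+y_k)=k\iota(x)-\textstyle\sum\iota(y_i).
\]
By (\ref{eq:poincare}),
\[
R\pr_{C*}\sA\simeq R\pr_{C*}(M\otimes Lf^*\cO_0)[-g].
\]
The fibre of $f^{-1}(0)$ over $x$ is the linear system $|kx|$, which is a reduced point. So $f^{-1}(0)$ is the smooth curve $\{(x,kx)\}$. The bundle $M$ is trivial on this curve, because $\cF$ is trivial on $\Delta$. By the excess formula, the homology sheaves of $Lf^*\cO_0$ are the exterior powers of the kernel of the surjection from $H^0(\omega_C)\otimes\cO_C$ to the conormal bundle of the curve. At $x$ this surjection is the restriction $H^0(\omega_C)\rightarrow H^0(\omega_C|_{kx})$, so its kernel is $\cM$. This proves the formula.

A global section of $\Lambda^{g-3}\cM$ is an element of $\Lambda^{g-3}H^0(\omega_C)$ which lies in $\Lambda^{g-3}H^0(\omega_C(-x))$ for every $x$. As $g>3$, it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{border}]
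By Lemmas~\ref{reduction} and~\ref{sections}, it suffices to bound $h^0(\cH^2(Z))$. If $k\geqslant 3$, then $\tau$ vanishes nowhere and $\sB$ is exact. Hence $h^0(\cH^2(Z))=0$, by (\ref{eq:four}) and Lemma~\ref{excess}.

Let $k=2$, and write $\omega=\omega_C$. The section $\tau$ is regular, and vanishes on the five curves $C_i=\{(x,A_i(x))\}$. On $C_i$ we have $S^\vee\otimes\cL\simeq H^0(A_i)^\vee\otimes A_i\otimes\omega^{-1}$. Hence
\[
R^2\pr_{C*}\sB\simeq\bigoplus_{i=1}^5A_i^2\otimes\omega^{-2},\qquad R^2\pr_{C*}\sA\simeq\det\cM\simeq\omega^{-3}.
\]
We claim that the first map of (\ref{eq:four}) is given by the Wronskians $w_i\in H^0(A_i^2\otimes\omega)$ of the pencils. Let $\cE$ be the bundle on $C\times J$ with fibre $H^0(L(-x)/L(-3x))$, so that $\det\cE=\cL^2\otimes\omega^3$. The natural morphism $P'\rightarrow\cE$ in the derived category induces a morphism $\omega^{-3}\rightarrow\Lambda^2(P'^\vee\otimes\cL)$, and thus a map $\omega^{-3}\rightarrow R^2\pr_{C*}\sA$. Its composite with the map to $A_i^2\otimes\omega^{-2}$ is the determinant of $S\rightarrow\cE$ along $C_i$, which is $w_i$. In particular the map $\omega^{-3}\rightarrow R^2\pr_{C*}\sA$ is not zero. It is therefore an isomorphism, and the claim follows.

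The bundles $A_i^2\otimes\omega^{-2}$ have negative degree. So (\ref{eq:four}) and Lemma~\ref{excess} identify $H^0(\cH^2(Z))$ with the kernel of $H^1(\omega^{-3})\rightarrow\bigoplus H^1(A_i^2\otimes\omega^{-2})$. By Serre duality, this is dual to the cokernel of
\begin{equation}\label{eq:wronski}
(w_i):\bigoplus_{i=1}^5H^0(L_i)\rightarrow H^0(\omega^4),\qquad L_i=\omega^3\otimes A_i^{-2}.
\end{equation}

A general curve of genus $6$ is a member of $|-2K_\Sigma|$ on the blow-up $\Sigma$ of $\bP^2$ in four general points \cite{ArH}. Let $H$ be the class of a line and $e_1,\ldots,e_4$ the exceptional curves. We may assume that $A_i$ is cut out by the pencil $|H-e_i|$ for $i\leqslant 4$. The differentials of these pencils are maps $\cO_\Sigma(-2H+2e_i)\rightarrow\Omega^1_\Sigma$ which induce the $w_i$.

The first two pencils give a morphism $\Sigma\rightarrow\bP^1\times\bP^1$, which contracts the three disjoint lines $H-e_1-e_2$, $e_3$ and $e_4$. The cokernel of their differentials is thus the direct sum of the cotangent bundles of these lines. Each of the lines is a section of the third or the fourth pencil, so the differentials of those two pencils surject onto this cokernel. The lines meet $C$ in a divisor $Y$ of degree $6$, and $H^0(L_i)\rightarrow H^0(L_i|_Y)$ is surjective because $\deg L_i(-Y)=16$. It follows that
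\[
\bigoplus_{i=1}^4H^0(L_i)\rightarrow H^0(\Omega^1_\Sigma|_C\otimes\omega^3)
\]
is surjective. The twisted conormal sequence
\[
0\rightarrow\omega\rightarrow\Omega^1_\Sigma|_C\otimes\omega^3\rightarrow\omega^4\rightarrow 0
\]
now shows that the cokernel of (\ref{eq:wronski}) has dimension at most $h^1(\omega)=1$.
\end{proof}

\subsection{Genus six}

For a general curve of genus $6$, the scheme $G=W=W^1_5(C)$ is a smooth irreducible surface of class $\theta^4/12$. We show that it deforms out of the Jacobian locus. The first step describes $W$ as a special subvariety in the sense of \cite{Bea}; we claim no novelty for this description.

\begin{proposition}\label{prym}
Let $C$ be a general curve of genus $6$. There is a smooth family of surfaces $\cY_b\subset\Pi_b$ in principally polarised abelian varieties, over a smooth pointed curve $(B,0)$, such that $(\Pi_0,\cY_0)\simeq(J,W)$ and $\Pi_b$ is not a Jacobian for $b\neq 0$.
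\end{proposition}

\begin{proof}
The pencil $A=A_1$ is simply branched. We recall the trigonal construction \cite{Rec}, \cite[\S12.7]{BiL}. The curve
\[
\tilde X=\{x+y\in C^{(2)}:h^0(A(-x-y))>0\}
\]
is smooth and connected, and residuation in $|A|$ is an involution without fixed points. The quotient $X$ has genus $7$ and carries a pencil $T$ of degree $3$. The homomorphism $\alpha\mapsto\alpha^{(2)}|_{\tilde X}$ is an isomorphism of principally polarised abelian varieties from $\Pic^0(C)$ onto the Prym variety of $\tilde X\rightarrow X$. By the Castelnuovo--Severi inequality, $X$ is neither hyperelliptic nor bielliptic.

For $L\in J$, let $L^{[2]}$ be the rank two bundle on $C^{(2)}$ with fibres $H^0(L|_{x+y})$, and put $\kappa(L)=\det L^{[2]}|_{\tilde X}$. The degree of $\kappa(L)$ is the number of pairs common to a $g^1_4$ and a $g^1_5$, which is $3\cdot 4-6=6$. As $\kappa(L\otimes\alpha)=\kappa(L)\otimes\alpha^{(2)}|_{\tilde X}$, the map $\kappa$ identifies $J$ with one of the two components $\Pi_0$ of $\Nm^{-1}(M)\subset\Pic^6(\tilde X)$, for some $M\in\Pic^6(X)$.

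A general $L\in W$ is a pencil without base points. The exterior product of two independent sections of $L$ is a section of $\det L^{[2]}$. It does not vanish identically on $\tilde X$, since a map of degree $5$ cannot factor through one of degree $4$. Hence $\kappa(W)$ is contained in the image of the scheme $\Lambda_0\subset\tilde X^{(6)}$ of divisors which lie over $|M|$ and whose class belongs to $\Pi_0$. The map $\Lambda_0\rightarrow|M|$ is finite, so $\dim|M|\geqslant 2$. By Clifford's theorem $|M|$ is a complete $g^2_6$. It has no base points, because a non-hyperelliptic curve of genus $7$ has no $g^2_5$. For such a linear system, \cite[Th\'eor\`eme 1]{Bea} says that the direct image of the cycle $[\Lambda_0]$ has class $2\theta^4/4!$ in $\Pi_0$. This is the class of $\kappa(W)$, so
\begin{equation}\label{eq:cycle}
\text{the direct image of $[\Lambda_0]$ is the cycle $[\kappa(W)]$.}
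\end{equation}

We now deform $(X,M)$. Over the $18$-dimensional moduli of $X$, each component of the relative $W^2_6$ has dimension at least $18+7-9=16$. The pairs $(X',M')$ with $X'$ trigonal form a set of dimension at most $15$. Indeed, if $T'$ is the unique $g^1_3$ of $X'$, then the base-point-free pencil trick and Riemann--Roch give
\[
h^0(M'-T')+h^0(K_{X'}-M'-T')\geqslant 3,
\]
so that $M'$ is $2T'$ or $K_{X'}-2T'$. We can therefore find a family $(\tilde X_b\rightarrow X_b,M_b)$ over a smooth pointed curve $B$, deforming the given data, such that $h^0(M_b)=3$ and $X_b$ is not trigonal, hyperelliptic or bielliptic for $b\neq 0$. Let $\Pi_b$ be the component of $\Nm^{-1}(M_b)$ which deforms $\Pi_0$. By Mumford's theorem \cite[\S7]{Mum}, the theta divisor of the Prym variety of such a curve of genus $7$ is singular in dimension at most $1$. The theta divisor of a six-dimensional Jacobian is singular in dimension at least $2$, so $\Pi_b$ is not a Jacobian for $b\neq 0$.

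The schemes $\Lambda_b$, defined in the same way as $\Lambda_0$, are finite and flat over the planes $|M_b|$. They thus form a flat family over $B$. Choose an irreducible component of its total space whose image $\cY$ in the family of the $\Pi_b$ contains $\kappa(W)$, and give $\cY$ the reduced structure. Then $\cY$ is an integral threefold, flat over $B$. By (\ref{eq:cycle}), its fibre $\cY_0$ is generically reduced and has support $\kappa(W)$. This support is smooth, so Hironaka's lemma \cite[Lemma III.9.12]{Har} shows that $\cY_0$ is reduced. After shrinking $B$, the morphism $\cY\rightarrow B$ is smooth.
\end{proof}

\section{Deformations of $G$}

\subsection{The morphism $\eta$}

Let $C_R$ be a deformation of $C$ over a local Artin algebra $R$. The point $x_0$ and the divisor $D$ lift to $C_R$, so the construction of \S\ref{setup} can be carried out over $R$. It exhibits the relative scheme of linear series $G^r_d(C_R/R)$ as the zero scheme of a section which lifts the regular section $\sigma$. This scheme is therefore flat over $R$. It represents the functor of linear series, so it is independent of the choices and commutes with base change. This defines $\eta:\cD_C\rightarrow\cD_G$.

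\begin{lemma}\label{injective}
The differential $d\eta:H^1(\Theta_C)\rightarrow H^1(\bT)$ is injective.
\end{lemma}

\begin{proof}
The map $u$ extends to $G^r_d(C_R/R)\rightarrow\Pic^d(C_R/R)$. By Lemma~\ref{functors}~(iii), the composite of $d\eta$ with $H^1(\bT)\rightarrow H^1(u^*\Theta_J)$ is thus equal to
\[
H^1(\Theta_C)\rightarrow H^1(\Theta_J)\rightarrow H^1(u^*\Theta_J).
\]
The first map is the differential of the period map, which is injective by Noether's theorem. The second is bijective by Corollary~\ref{structure}.
\end{proof}

\begin{lemma}\label{albanese}
Suppose that $G$ is smooth. Let $C_t$ be a deformation of $C$ over a reduced analytic germ, and let $v_t:G^r_d(C_t)\rightarrow\Pi_t$ be a family of maps to complex tori with $\Pi_0=J$ and $v_0=u$. Then the identity of $J$ deforms to isomorphisms $\Pi_t\simeq\Pic^d(C_t)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{structure}, the variety $G$ is connected and $u$ induces an isogeny from its Albanese variety to $J$. The Albanese variety of $G^r_d(C_t)$ thus maps by isogenies to both $\Pic^d(C_t)$ and $\Pi_t$. The kernel of an isogeny is determined by the induced map on integral homology, which is locally constant in $t$. The two kernels agree for $t=0$, hence for all $t$.
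\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Let $C$ be non-hyperelliptic with $\dim G^r_d(C)=\rho\geqslant 2$. If $\rho=2$, $d=g-1$ and $r\geqslant 2$, assume that $W^r_{d-1}(C)$ is empty.

(i) If $(g,r,d)\neq(6,1,5)$, then $\eta$ is an isomorphism.

(ii) If $(g,r,d)=(6,1,5)$, then $d\eta$ is not surjective. If moreover $C$ is general, then $\cD_G$ is pro-represented by a power series ring in $16$ variables.
\end{theorem}

\begin{proof}
By Proposition~\ref{bound} we have $H^0(\Theta_G)=0$, so $\cD_G$ is pro-representable. The functor $\cD_C$ is pro-representable and smooth of dimension $3g-3$.

(i) By Lemmas~\ref{functors} and~\ref{injective}, it suffices to prove $h^1(\bT)\leqslant 3g-3$. If $\rho\geqslant 3$ or $k<l$, then $U^1(S^\vee\otimes Q)=0$ by Proposition~\ref{lefschetz}, and Proposition~\ref{bound} gives the inequality.

Suppose that $\rho=2$ and $k>l$. The fibres of $u$ over $W^{r+1}_d(C)$ have dimension at least $k$, so this locus is empty if $k\geqslant 3$. If $k=2$, then $(g,r,d)=(4,1,4)$, and it is empty by Clifford's theorem. Serre duality now gives isomorphisms
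\[
G\simeq W^r_d(C)\simeq W^{l-1}_{2g-2-d}(C)\simeq G^{l-1}_{2g-2-d}(C).
\]
They exchange $k$ and $l$, and we are back in the previous case.

Suppose finally that $\rho=2$ and $k=l$. If $k\geqslant 3$, we apply Propositions~\ref{bound} and~\ref{border}. If $k=1$, then $G$ is the symmetric square of a curve of genus $3$, and the result is due to Kempf \cite{Kem}; see also \cite{Fan}. The case $k=2$ is $(g,r,d)=(6,1,5)$.

(ii) Let $C$ be general. Propositions~\ref{bound} and~\ref{border} give $h^1(\bT)\leqslant 16$, so the Kuranishi space $\mathfrak{K}$ of $G$ is a subgerm of $(\bC^{16},0)$. By Lemma~\ref{injective}, it contains the Kuranishi space $\mathfrak{K}'$ of $C$ as a smooth subgerm of dimension $15$.

Assume that $\mathfrak{K}\neq(\bC^{16},0)$. Then $\mathfrak{K}'$ is an irreducible component of $\mathfrak{K}_{\mathrm{red}}$, and the two coincide near a general point $[C']$ of $\mathfrak{K}'$. By openness of versality, every deformation of $G^1_5(C')$ over a reduced germ is then induced by a deformation of $C'$. Apply this to the family given by Proposition~\ref{prym} for $C'$. Lemma~\ref{albanese} shows that $\Pi_b$ is a Jacobian for $b$ near $0$. The polarisations correspond, as they do for $b=0$. This is a contradiction, so $\mathfrak{K}=(\bC^{16},0)$.

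If $C$ is arbitrary, the schemes $G^1_5(C_t)$ form a flat family of local complete intersections over the Kuranishi space of $C$. Their tangent complexes form a perfect complex on the total space, so $h^1(\bT)\geqslant 16$ by semicontinuity. Hence $d\eta$ is not surjective.
\end{proof}

\begin{example}
Take $(r,d)=(1,g-1)$, so that $W$ is the singular locus of the theta divisor. For a non-hyperelliptic curve, Martens' theorem \cite[Chapter IV, \S5]{ACGH} gives $\dim W^j_{g-1}(C)\leqslant g-2-2j$ for $j\geqslant 1$, and the fibres of $u$ over $W^j_{g-1}\smallsetminus W^{j+1}_{g-1}$ have dimension $2j-2$. Hence $G^1_{g-1}(C)$ has the expected dimension $g-4$. It has the same deformations as $C$ for \emph{every} non-hyperelliptic curve of genus $g\geqslant 7$, and for none of genus $6$.
\end{example}

\subsection{The locus $W$}

A curve is Petri general if the multiplication $H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\rightarrow H^0(\omega_C)$ is injective for every line bundle $L$. In that case all the schemes $G^r_d(C)$ are smooth of the expected dimension, and the schemes $W^r_d(C)$ are reduced and Cohen--Macaulay \cite[Chapter IV]{ACGH}. Over the Kuranishi space of $C$, the relative $W^r_d$ is determinantal of the expected codimension, hence Cohen--Macaulay and flat. This gives a morphism $\eta_W:\cD_C\rightarrow\cD_W$.

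\begin{corollary}\label{locus}
Let $C$ be Petri general, with $2\leqslant\rho\leqslant g-2$ and $(g,r,d)\neq(6,1,5)$. Then $\eta_W$ is an isomorphism. In every deformation of the pair $W\subset J$ over a reduced analytic germ, the ambient tori are Jacobians.
\end{corollary}

\begin{proof}
Serre duality identifies $W^r_d$ with $W^{l-1}_{2g-2-d}$ in families, so we may assume $k\leqslant l$. Then $l\geqslant 2$, since $kl\geqslant 2$. Put $W^\circ=W\smallsetminus W^{r+1}_d(C)$, which is also an open subset of $G$. The locus where $h^0(L)=k+t$ has codimension $t(k+l+t)$ in $W$, and its preimage has codimension $t(l+t)$ in $G$. The complement of $W^\circ$ thus has codimension at least $3$ in both $W$ and $G$. Both schemes are Cohen--Macaulay, so restriction gives isomorphisms
\[
\Ext^q(\Omega^1_W,\cO_W)\simeq H^q(W^\circ,\Theta_{W^\circ})\simeq H^q(G,\Theta_G)\qquad(q=0,1).
\]
They identify $d\eta_W$ with $d\eta$. The first assertion follows from Theorem~\ref{main} and Lemma~\ref{functors}.

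If $W_t\subset\Pi_t$ is a deformation of the pair, then $W_t\simeq W^r_d(C_t)$ for a deformation $C_t$ of $C$. The second assertion follows from Lemma~\ref{albanese}, applied to the maps $G^r_d(C_t)\rightarrow W_t\subset\Pi_t$.
\end{proof}

The bound $\rho\leqslant g-2$ excludes only the theta divisor itself, which deforms with every deformation of the principally polarised Jacobian.

\subsection{Further questions}

When $\rho=2$, $d=g-1$ and $r\geqslant 2$, we have assumed that $W^r_{d-1}(C)$ is empty. We do not know whether this is necessary. Without it the complex $\sB$ is not exact, and the case of genus $6$ shows that its cohomology can account for new deformations.

When $\rho=1$, the question to ask is whether the curve $W$ can follow $J$ out of the Jacobian locus. This involves $U^1(\cO_{\bG})$, which no longer vanishes, so Proposition~\ref{lefschetz} does not decide it. It would also be interesting to have an analogue of Theorem~\ref{main} for the Prym--Brill--Noether loci, where an orthogonal Grassmann bundle takes the place of $\bG$.

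\end{document}
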